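\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\conv}{\operatorname{conv}}

\title{Combinatorial Bernoulli Factories, One Hyperplane at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bernoulli factory for a polytope $\cP\subseteq[0,1]^n$ flips coins whose unknown biases form a point $x\in\cP$, and returns a random vertex of $\cP$ with mean exactly $x$. Niazadeh, Paes Leme and Schneider proved that the polytopes with a factory are the intersections of the cube with affine subspaces. We give a short and elementary proof of their theorem.

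The construction imposes the equations of the subspace one after another. When a sample misses the next hyperplane, we draw a partner on the other side, with probability weighted by its distance from the hyperplane, and move to the point where the segment between the two crosses it. A one-line computation shows that the mean does not change. The resulting factory works on all of $\cP$, including the boundary of the cube, and its expected number of flips is bounded uniformly in $x$. For $k$-subsets of an $n$-set the bound is $n(2n+1)$.
\end{abstract}

\section{Introduction}

A Bernoulli factory turns flips of a coin of unknown bias $p$ into one flip of a coin of bias $f(p)$, where $f$ is a prescribed function. No error is tolerated, so it is not enough to estimate $p$ and apply $f$ to the estimate. Keane and O'Brien~\cite{KO} determined the functions for which the task is possible. Exactness is what makes factories useful elsewhere, for instance in reductions that preserve incentive compatibility in mechanism design~\cite{DHKN}.

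\paragraph*{Combinatorial Bernoulli Factories}
Niazadeh, Paes Leme and Schneider~\cite{NPS} posed a version of the problem in which the output is a combinatorial object. A polytope $\cP\subseteq[0,1]^n$ is known, and there are $n$ coins whose unknown biases form a point $x\in\cP$. The goal is a random vertex of $\cP$ with mean $x$. A \emph{Bernoulli factory for $\cP$} has to achieve this whenever $x\in\cP\cap(0,1)^n$, and a \emph{strong} one has to achieve it for every $x\in\cP$.

Call $\cP$ a \emph{slice} if $\cP=[0,1]^n\cap\cH$ for some affine subspace $\cH$. The $k$-subset polytope $\{x\in[0,1]^n:\sum_i x_i=k\}$, the polytope of doubly stochastic matrices and the flow polytopes with unit capacities are all slices. The main theorem of~\cite{NPS} says that a polytope meeting $(0,1)^n$ has a factory if and only if it is a slice. Most of the work there goes into the construction. It assigns a determinantal polynomial to each vertex, proves an identity among these polynomials by tiling a zonotope in two ways when $\cH$ is generic, and reaches the other subspaces by perturbation and a limit.

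\paragraph*{Main Result and Techniques}
We prove the characterization in the following form.

\begin{theorem}\label{thm:main}
Let $\cP\subseteq[0,1]^n$ be a nonempty polytope.
\begin{enumerate}
\item[(i)] If $\cP$ has a strong Bernoulli factory, or if $\cP$ meets $(0,1)^n$ and has a Bernoulli factory, then $\cP$ is a slice.
\item[(ii)] If $\cP$ is a slice, then it has a strong Bernoulli factory. The expected number of input flips of this factory is at most a constant that depends on $\cP$ but not on $x$.
\end{enumerate}
\end{theorem}

This contains the theorem of~\cite{NPS}, as well as the later result of Paes Leme and Schneider~\cite{PS} that every slice has a strong factory. The uniform bound on the expected number of flips appears to be new.

The idea for (ii) is as follows. Flipping each coin once gives a point of the cube with mean $x$, but this point need not satisfy the equations of $\cH$. Let $\ell=0$ be one of the equations, scaled so that $|\ell|\le1$ on the cube. Given any sampler $\cF$ with mean $x$, Algorithm~\ref{alg:cut} is a new sampler with mean $x$ whose outputs satisfy $\ell=0$. It only takes convex combinations, so it never leaves the cube and never breaks an equation imposed earlier. Once every equation has been imposed we hold a known point of $\cP$, and we round it to a vertex.

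\begin{algorithm}[ht]
\caption{{\sc Cutting by a Hyperplane}: the factory $\Cut_\ell(\cF)$}
\label{alg:cut}
\begin{algorithmic}[1]
\State Draw $u$ from $\cF$. If $\ell(u)=0$, output $u$ and stop.
\State Draw a fresh $w$ from $\cF$. If $\ell(u)\ell(w)<0$, accept $w$ with probability $|\ell(w)|$; otherwise reject it. Repeat this step, keeping $u$, until some $w$ is accepted.
\State Output the point of the segment $[u,w]$ at which $\ell$ vanishes, namely
\[
u*w=\frac{|\ell(w)|\,u+|\ell(u)|\,w}{|\ell(u)|+|\ell(w)|}.
\]
\end{algorithmic}
\end{algorithm}

The analysis rests on one fact: since $\E[\ell(u)]=\ell(x)=0$, the positive and negative parts of $\ell(u)$ have equal means. The proof needs no genericity, determinants, limits or concentration bounds, and it calls on no other Bernoulli factory.

\paragraph*{Consequence for $\boldsymbol{k}$-subset}
Here there is only one equation, so one cut suffices. We obtain an explicit factory that uses at most $n(2n+1)$ flips in expectation at every point of the polytope. By contrast, Sampford's procedure~\cite{Sampford}, which is the factory obtained in~\cite{NPS}, does not halt at the vertices.

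\paragraph*{Paper Organization}
Section~\ref{sec:prelim} gives the definitions. Sections~\ref{sec:necessary} and~\ref{sec:sufficient} prove parts (i) and (ii) of Theorem~\ref{thm:main}. The factories of~\cite{NPS} have the additional property of being races over Bernstein polynomials. Section~\ref{sec:race} recovers that property too, for generic and non-generic subspaces; Theorem~\ref{thm:main} does not depend on it.

\paragraph*{Further Related Work}
We know of two other general constructions. Paes Leme and Schneider~\cite{PS} deduce the existence of strong factories from their characterization of the functions of several coins that can be simulated, which is proved by concentration and compactness arguments. Paes Leme and Niazadeh~\cite{PN} project an empirical mean onto $\cH$, correct the rare infeasible outcomes with a linear Bernoulli factory, and add a further stage to cope with the unknown distance from $x$ to the boundary. For rational slices and interior $x$, their cost is polynomial in $n$ and $1/\min_i\min(x_i,1-x_i)$. Our bound does not depend on $x$, but it has one factor for each equation, and we make no claim of polynomial cost in general. Special factories based on arborescences are known for matchings~\cite{NPS} and flows~\cite{NPSflow}; we do not rederive them.

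The ingredients of Algorithm~\ref{alg:cut} are classical. The law of the pair $\{\ell(u),\ell(w)\}$ is the one used by Breiman and Hall, for the Skorokhod embedding, to write a centered law as a mixture of centered two-point laws; see~\cite[Section~3.4]{Obloj}, and see~\cite{Pinelis} for related ways of pairing a centered variable with a partner of opposite sign. Replacing pairs of points on opposite sides of a hyperplane by their crossing points is the basic step of the double description method~\cite{MRTT}. Step~2 is rejection sampling, as in the Bernoulli race of~\cite{DHKN}. What we add is the observation that this mixture can be sampled without knowing the law, that it preserves the mean of the whole vector, and that it can therefore be iterated. Our proof of (i) uses the same obstruction as~\cite{NPS}, with one line segment taking the place of their analysis of faces.

\section{Preliminaries}\label{sec:prelim}

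\subsection{General Bernoulli factories}

We use the model of~\cite{NPS}. A \emph{factory} $\cF$ is a binary decision tree, possibly infinite. Each internal node flips either one of the $n$ input coins or an auxiliary coin of known bias in $(0,1)$, and each leaf names an output. All flips are independent. When the input biases are $x\in[0,1]^n$, a given leaf is reached with probability
\begin{equation}\label{eq:leaf}
c\prod_{i=1}^n x_i^{a_i}(1-x_i)^{b_i},
\end{equation}
where $c>0$ and the integers $a_i,b_i\ge0$ depend only on the leaf, and $0^0=1$. We write $\cF(x)$ for the output. We describe factories as algorithms, which may sample from known finite distributions and call other factories; such a description unrolls into a tree.

\subsection{Combinatorial factories}

\begin{definition}
A factory $\cF$ with outputs in a finite subset of $[0,1]^n$ is \emph{unbiased on} a set $D\subseteq[0,1]^n$ if, for every $x\in D$, it halts almost surely and $\E[\cF(x)]=x$.

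Let $\cP\subseteq[0,1]^n$ be a polytope with vertex set $V$. A factory with outputs in $V$ is a \emph{Bernoulli factory for $\cP$} if it is unbiased on $\cP\cap(0,1)^n$. It is a \emph{strong} Bernoulli factory for $\cP$ if it is unbiased on $\cP$.
\end{definition}

If $\cP$ misses $(0,1)^n$, the first requirement is empty. This explains the extra hypothesis in Theorem~\ref{thm:main}(i).

\section{Necessary Conditions for Factories for Polytopes}\label{sec:necessary}

If $\cP$ is not a slice, some segment leaves $\cP$ while staying in the cube and in the affine hull of $\cP$. We show that a factory would let us continue past the exit point without leaving $\cP$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\cF$ be the factory and $\cH$ the affine hull of $\cP$. Suppose that some $y\in[0,1]^n\cap\cH$ is not in $\cP$. Let $x$ be the average of the vertices, which lies in the relative interior of $\cP$. Let $t$ be the largest number in $[0,1]$ such that $z=x+t(y-x)$ is in $\cP$. Then $0<t<1$, and
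\begin{equation}\label{eq:dominate}
z_i\ge(1-t)x_i,\qquad 1-z_i\ge(1-t)(1-x_i)\qquad\text{for all } i.
\end{equation}
The factory is unbiased at both $x$ and $z$. This is immediate if it is strong. If instead $\cP$ meets $(0,1)^n$, then no coordinate equals $0$ at all vertices or $1$ at all vertices, so $x\in(0,1)^n$, and then $z\in(0,1)^n$ by~\eqref{eq:dominate}.

Let $p$ and $q$ be the laws of $\cF(x)$ and $\cF(z)$ on $V$. By~\eqref{eq:leaf} and~\eqref{eq:dominate}, a leaf that has positive probability under $x$ also has positive probability under $z$. Thus $p_v>0$ implies $q_v>0$, and so $(1+\varepsilon)q-\varepsilon p$ is a probability vector on $V$ for all small $\varepsilon>0$. Its mean
\[
(1+\varepsilon)z-\varepsilon x=x+(1+\varepsilon)t\,(y-x)
\]
lies in $\cP$, which contradicts the maximality of $t$. Hence $\cP=[0,1]^n\cap\cH$.
\end{proof}

\section{Bernoulli Factories for Slices}\label{sec:sufficient}

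\subsection{Cutting by one hyperplane}

Let $U\subseteq[0,1]^n$ be finite, and let $\ell$ be an affine function with $|\ell|\le1$ on the cube. Split $U$ into $U_+$, $U_-$ and $U_0$ according to the sign of $\ell$, and put
\[
U'=U_0\cup\{u*w: u\in U_+,\ w\in U_-\}.
\]
This is a finite subset of $\conv(U)\cap\{\ell=0\}$. Let $\delta$ be the least nonzero value of $|\ell|$ on $U$, with $\delta=1$ if there is none.

\begin{lemma}[Cutting]\label{lem:cut}
Suppose that $\cF$ has outputs in $U$ and is unbiased on a set $D$ on which $\ell$ vanishes. Then $\Cut_\ell(\cF)$ has outputs in $U'$ and is unbiased on $D$. At every $x\in D$ it makes at most $1+2/\delta$ calls to $\cF$ in expectation.
\end{lemma}

\begin{proof}
The outputs lie in $U'$ because $u*w=w*u$. Fix $x\in D$ and let $p_u=\Pr[\cF(x)=u]$. Since $\ell$ is affine, $\sum_u p_u\ell(u)=\ell(x)=0$. We may therefore define
\begin{equation}\label{eq:balance}
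m=\sum_{u\in U_+}p_u|\ell(u)|=\sum_{w\in U_-}p_w|\ell(w)|.
\end{equation}
If $m=0$, the algorithm almost surely outputs its first sample, and we are done.

Suppose $m>0$. Whichever side $u$ lies on, each round of Step~2 accepts with probability $m$. So Step~2 ends almost surely, and it selects each $w$ on the other side with probability $p_w|\ell(w)|/m$. A pair $(u,w)\in U_+\times U_-$ can be drawn in either order, so it is used in Step~3 with total probability
\[
\frac{p_up_w\bigl(|\ell(u)|+|\ell(w)|\bigr)}{m}.
\]
The factor $|\ell(u)|+|\ell(w)|$ cancels the denominator of $u*w$. By~\eqref{eq:balance}, the mean of the output is
\begin{equation}\label{eq:mean}
\sum_{u\in U_0}p_uu+\frac1m\sum_{u\in U_+}\sum_{w\in U_-}p_up_w\bigl(|\ell(w)|\,u+|\ell(u)|\,w\bigr)
=\sum_{u\in U_0}p_uu+\sum_{u\in U_+}p_uu+\sum_{w\in U_-}p_ww=x.
\end{equation}
Finally, Step~2 is reached with probability $\sum_{u\notin U_0}p_u\le 2m/\delta$, and it then lasts $1/m$ rounds in expectation.
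\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:induction}

Write $\cP=[0,1]^n\cap\{\ell_1=\dots=\ell_r=0\}$, where the affine functions $\ell_j$ are scaled so that $|\ell_j|\le1$ on the cube. Let $\cF_0$ flip each input coin once and output the vector of results, and define
\[
\cF_j=\Cut_{\ell_j}(\cF_{j-1})\qquad(j=1,\dots,r).
\]
The factory $\cF_0$ is unbiased on $\cP$. By Lemma~\ref{lem:cut} and induction, each $\cF_j$ is unbiased on $\cP$ and has outputs in a finite subset $U^j$ of the convex set $[0,1]^n\cap\{\ell_1=\dots=\ell_j=0\}$. In particular $U^r\subseteq\cP$.

For each $u\in U^r$, fix a convex combination $u=\sum_{v\in V}\lambda_{uv}v$. Run $\cF_r$, and if it returns $u$, output the vertex $v$ with probability $\lambda_{uv}$. This last step preserves the mean, so we have a strong Bernoulli factory for $\cP$.

It remains to count flips. Whether $\cF_j$ makes a further call to $\cF_{j-1}$ is decided before that call begins, so the expected cost of $\cF_j$ is the expected number of calls times the expected cost of one call. The factory therefore uses at most $n\prod_{j=1}^r(1+2/\delta_j)$ input flips in expectation, where $\delta_j$ is the constant of Lemma~\ref{lem:cut} for $\ell_j$ and $U^{j-1}$. None of these constants depends on $x$. \qed

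\subsection{Sampling a $k$-subset}

Let $k$ be an integer with $0\le k\le n$, and take $r=1$ and $\ell(u)=(\sum_i u_i-k)/n$. Then $\delta\ge1/n$, so the following procedure uses at most $n(2n+1)$ flips in expectation.

\begin{algorithm}[ht]
\caption{{\sc Strong Bernoulli Factory for $k$-subset}}
\begin{algorithmic}[1]
\State Flip all the coins and let $A$ be the set of heads. If $|A|=k$, output $A$ and stop.
\State Flip all the coins again and let $B$ be the set of heads. If $k$ lies strictly between $|A|$ and $|B|$, accept $B$ with probability $\bigl||B|-k\bigr|/n$. Repeat this step until some $B$ is accepted.
\State Let $y$ be the point of the segment $[\mathbf 1_A,\mathbf 1_B]$ with coordinate sum $k$. Output a random $k$-subset with the known marginals $y$.
\end{algorithmic}
\end{algorithm}

For $1<k<n-1$, it is shown in~\cite{NPS} that the number $N$ of flips of a strong factory for this polytope cannot satisfy $\Pr[N>d]\le c^d$ for all $d$ and $x$ with a single $c<1$. There is no conflict with our bound. As $x$ approaches a vertex, $m$ tends to $0$, so Step~2 becomes rare but long. The two effects cancel in the expectation and not in the tail.

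\section{Races over Bernstein Polynomials}\label{sec:race}

A \emph{Bernstein polynomial} is a finite sum of terms of the form~\eqref{eq:leaf}. Sums, products and positive multiples of Bernstein polynomials are again Bernstein polynomials, and a nonzero one is positive on $(0,1)^n$.

Given Bernstein polynomials $(P_v)_{v\in V}$, a \emph{race} over them~\cite{DHKN,NPS} picks one term of one $P_v$, with probability proportional to its coefficient. It flips the input coins to test an event whose probability is the monomial in that term. On success it outputs $v$, and on failure it starts over. Wherever $\sum_vP_v(x)>0$, the race halts almost surely and outputs $v$ with probability proportional to $P_v(x)$. It is then unbiased at $x$ exactly when
\begin{equation}\label{eq:identity}
\sum_{v\in V}P_v(x)\,(v-x)=0.
\end{equation}
We give short proofs of the two theorems of~\cite{NPS} that produce such polynomials for general slices.

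\subsection{Arbitrary subspaces}

\begin{theorem}[{\cite[Theorem~6.1]{NPS}}]
Every slice $\cP$ that meets $(0,1)^n$ has a Bernoulli factory that is a race over Bernstein polynomials.
\end{theorem}

\begin{proof}
We repeat Section~\ref{sec:induction} with the denominators cleared. We maintain a nonempty finite set $U$ and nonzero Bernstein polynomials $(q_u)_{u\in U}$ such that $\sum_u q_u(x)(u-x)=0$ on $\cP$. At the start $U=\{0,1\}^n$ and $q_u=\prod_i x_i^{u_i}(1-x_i)^{1-u_i}$.

Let $\ell=0$ be the next equation. If $U=U_0$, change nothing. Otherwise let $m=\sum_{u\in U_+}|\ell(u)|q_u$. Applying the linear part of $\ell$ to the maintained identity gives $m=\sum_{w\in U_-}|\ell(w)|q_w$ on $\cP$. Evaluating at a point of $\cP\cap(0,1)^n$ shows that $U_+$ and $U_-$ are both nonempty, so $m$ is a nonzero Bernstein polynomial. Replace $U$ by $U'$. Give each $u\in U_0$ the polynomial $mq_u$ and each $u*w$ the polynomial $(|\ell(u)|+|\ell(w)|)q_uq_w$, adding polynomials when points coincide. For $x\in\cP$ we have, as in~\eqref{eq:mean},
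\[
\sum_{u\in U_0}mq_u\,(u-x)+\sum_{u\in U_+}\sum_{w\in U_-}q_uq_w\bigl(|\ell(w)|(u-x)+|\ell(u)|(w-x)\bigr)
=m\sum_{u\in U}q_u\,(u-x)=0,
\]
so the identity is maintained.

After the last equation $U\subseteq\cP$. The polynomials $P_v=\sum_u\lambda_{uv}q_u$ satisfy~\eqref{eq:identity} on $\cP$, and their sum $\sum_uq_u$ is positive on $(0,1)^n$.
\end{proof}

\subsection{Generic subspaces}

Let $\cP=\{x\in[0,1]^n:Wx=b\}$, where $W$ is an $r\times n$ matrix of rank $r$. Write $W_S$ for the submatrix with columns in $S$. For a vertex $v$ let $S_v=\{j:0<v_j<1\}$. The subspace is \emph{generic} if $|S_v|=r$ for every vertex. In that case $W_{S_v}$ is invertible, since a nonzero kernel vector supported on $S_v$ would let $v$ move in two opposite directions within $\cP$. The polynomials of~\cite{NPS} are
\begin{equation}\label{eq:generic}
P_v(x)=|\det W_{S_v}|\prod_{j\in S_v}x_j(1-x_j)\prod_{j:\,v_j=1}x_j\prod_{j:\,v_j=0}(1-x_j).
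\end{equation}
Up to a common factor, these are the weights that define the Wachspress coordinates of a simple polytope~\cite{Warren,WSHD}, and~\eqref{eq:identity} is the known linear precision of those coordinates. We verify it directly, by cancelling terms along edges.

\begin{theorem}[{\cite[Theorem~5.1]{NPS}}]
For a generic subspace, the race over the polynomials~\eqref{eq:generic} is a strong Bernoulli factory for $\cP$.
\end{theorem}

\begin{proof}
Fix $x\in\cP$. A vertex $v$ with positive weight in a convex decomposition of $x$ has $v_j=x_j$ whenever $x_j\in\{0,1\}$, so $P_v(x)>0$. It remains to prove~\eqref{eq:identity}.

Take a vertex $v$ and an index $i\notin S_v$, and put $T=S_v\cup\{i\}$. By Cramer's rule, the kernel of $W_T$ is spanned by a vector with entries $\pm\det W_{T\setminus\{j\}}$, $j\in T$, and its $i$-th entry is nonzero. Hence the points of $\cP$ that agree with $v$ outside $T$ form an edge $[v,v']$ in this direction, with $v'_i\ne v_i$. By genericity $S_{v'}=T\setminus\{i'\}$ for some $i'\in T$. The map $(v,i)\mapsto(v',i')$ is an involution without fixed points.

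For each vertex $v$, with $v'$ depending on $i$ as above,
\[
x-v=\sum_{i\notin S_v}\frac{|x_i-v_i|}{|v'_i-v_i|}\,(v'-v),
\]
because both sides lie in $\ker W$ and agree outside $S_v$. Multiply by $P_v(x)$ and sum over $v$. The pair $(v,i)$ contributes $v'-v$ times
\[
\frac{|\det W_{T\setminus\{i\}}|}{|v'_i-v_i|}\ \prod_{j\in T}x_j(1-x_j)\prod_{j\notin T}\bigl(1-|x_j-v_j|\bigr).
\]
This coefficient is the same for $(v',i')$. Indeed, the fraction is unchanged by the formula for the direction of the edge, and the products are unchanged because $v$ and $v'$ agree outside $T$. The contributions therefore cancel in pairs.
\end{proof}

\end{document}
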